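\documentclass[12pt,a4paper]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb,enumerate,tikz,hyperref}

\numberwithin{figure}{section}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{noTitle}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Cyclic actions that commute with no circle]
{Homologically trivial symplectic cyclic actions that commute with no circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiang and Kessler found homologically trivial symplectic involutions that do not extend to Hamiltonian circle actions, on blowups of $\CP^2$ and of $\Sigma\times S^2$ that do carry such actions. We give a short proof of their result. It uses no classification of circle actions, treats both cases together, and works for cyclic groups of every order.
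\end{abstract}

\maketitle

\section{Introduction}

\begin{Question}\label{Q}
Suppose that a closed connected symplectic four-manifold carries a Hamiltonian circle action. Must each homologically trivial symplectic cyclic action on it be the restriction of such an action?
\end{Question}

Here a \emph{cyclic action} is an effective action of $\Z_n$ with $n\ge2$, and \emph{homologically trivial} means that every element acts as the identity on integral homology.

The question goes back to Kedra. Chiang and Kessler \cite{CK} answered it negatively, with involutions on a six-fold blowup of $\CP^2$ and on a three-fold blowup of $\Sigma\times S^2$, for $\Sigma$ of any positive genus. Their proof runs through the possible circle actions on these manifolds, using Karshon's decorated graphs \cite{K} and structure theorems of Karshon--Kessler--Pinsonnault and Holm--Kessler. Their construction uses Nakai's criterion and Seiberg--Witten theory. Later, Lindsay and Zhang \cite{LZ} found a topological obstruction for involutions on irrational ruled surfaces, namely a connected fixed surface. Their examples are not simply connected, and they note that no example of order $n>2$ was known on a rational manifold.

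We prove the following theorem. The case $n=2$ is the result of \cite{CK}.

\begin{Theorem}\label{main}
Let $n\geq2$, and let $\Sigma$ be a closed oriented surface of genus $g\ge 0$. There is a closed connected symplectic four-manifold $(M,\omega)$ with a homologically trivial symplectic $\Z_n$-action such that
\begin{enumerate}[\upshape (i)]
\item $(M,\omega)$ admits a Hamiltonian circle action;
\item no non-trivial symplectic circle action commutes with the $\Z_n$-action. In particular, the $\Z_n$-action does not extend to a Hamiltonian circle action.
\end{enumerate}
The manifold is obtained by $n+4$ symplectic blowups from $\CP^2$ if $g=0$, and by $n+1$ symplectic blowups from $\Sigma\times S^2$ if $g>0$.
\end{Theorem}

The idea is that a sphere with three fixed points cannot be rotated. In Section~\ref{spheres} we show that certain invariant spheres of least area have holomorphic representatives for \emph{every} invariant almost complex structure, so a commuting circle has to preserve them. In Section~\ref{blowups} we set up a toric blowup of $\Sigma\times S^2$, and in Section~\ref{example} we blow it up further and prove the theorem. The spheres force the circle to fix two surfaces that are joined by a sphere of non-zero self-intersection, which is impossible. Section~\ref{remarks} is not needed for Theorem~\ref{main}. It shows that the argument also works for the particular blowup sizes chosen in \cite{CK}.

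The device of blowing up a $\Z_n$-sphere away from its poles, and the resulting configuration of curves, come from \cite{CK}. Exceptional spheres of least area were used to constrain circle actions by Karshon--Kessler \cite{KK} and Pinsonnault \cite{P}. The zero count in Lemma~\ref{persist} is an equivariant form of the argument of Hofer--Lizan--Sikorav \cite{HLS}. Invariant holomorphic spheres of negative self-intersection were studied earlier by Chen \cite{C1,C2}.

\section{Invariant spheres}\label{spheres}

Let $G=\Z_n$ act effectively, symplectically and homologically trivially on a closed connected symplectic four-manifold $(M,\omega)$. Let $\mathcal J$ be the space of $G$-invariant compatible almost complex structures. Polar decomposition of invariant metrics shows that $\mathcal J$ is path connected, and that any invariant embedded symplectic surface is holomorphic for some $J\in\mathcal J$. A \emph{$G$-fixed surface} is a two-dimensional component of the fixed point set. Its tangent planes are the fixed subspaces of $G$, so it is holomorphic for all $J\in\mathcal J$.

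We use four standard facts \cite[Chapters 2 and 5, Appendix E]{MS2}. All $J$-spheres are non-constant.
\begin{itemize}
\item \emph{Positivity.} Two distinct simple closed connected $J$-curves have intersection number $\geq0$. If it is $0$ they are disjoint, and if it is $1$ they meet once, transversally.
\item \emph{Adjunction.} A simple $J$-sphere in a class $A$ satisfies $c_1(A)\le A\cdot A+2$, with equality exactly when it is embedded.
\item \emph{Compactness.} If $J_i\to J$ and $A$ contains a $J_i$-sphere for each $i$, then $A$ is a sum of classes of $J$-spheres.
\item \emph{Similarity principle.} A non-zero solution of a real linear Cauchy--Riemann equation on a line bundle over $\CP^1$ has the form $bz^k+o(|z|^k)$ near each point, with $b\neq0$ and $k\geq 0$. The orders $k$ add up to the degree of the bundle.
\end{itemize}

Call a class \emph{indecomposable} if there is no $J\in\mathcal J$ for which it is a sum of two or more classes of $J$-spheres, repetitions allowed. If $[\omega]$ is integral, then every class of area $1$ is indecomposable.

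\begin{Lemma}\label{persist}
Let $D$ be a $G$-invariant embedded symplectic sphere whose class is indecomposable. Assume that $-n\le D\cdot D<0$, and that $D\cdot S=1$ for some $G$-fixed surface $S$. Then for every $J\in\mathcal J$ the class $[D]$ contains exactly one $J$-sphere, and this sphere is embedded.
\end{Lemma}

\begin{proof}
A $J$-sphere in $[D]$ is simple by indecomposability, embedded by adjunction, and unique by positivity. In particular it is $G$-invariant. For existence, join $J$ by a path $J_t$ in $\mathcal J$ to a structure $J_0$ that makes $D$ holomorphic. The set of $t$ for which $[D]$ contains a $J_t$-sphere is closed, by compactness. We show that it is open.

Let $\Gamma$ be such a sphere and $\nu$ its normal bundle. It meets $S$ transversally at one point $p$. Hence $G$ acts trivially on $\nu_p\cong T_pS$ and faithfully on $T_p\Gamma$. Identify $\Gamma$ with $\CP^1$ so that $p=0$ and a generator acts by $z\mapsto\zeta z$, where $\zeta$ is a primitive $n$th root of unity.

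By the implicit function theorem in the space of equivariant maps $\CP^1\to M$, it suffices to show that the linearized Cauchy--Riemann operator of $\Gamma$ is onto when restricted to invariant sections. On the subbundle $T\Gamma$ it is the usual $\bar\partial$, which is onto. So its cokernel is that of the induced operator on $\nu$. This cokernel is dual to the kernel of the transposed operator, a real linear Cauchy--Riemann operator on $T^*\Gamma\otimes\nu^*$. Thus, if surjectivity fails, averaging over $G$ gives a non-zero invariant element $\eta$ of this kernel.

Trivialize $\nu$ near $p$ by an invariant section, and write $\eta=(bz^k+o(|z|^k))\,dz$ with $b\ne0$. Invariance gives $\zeta^{k+1}=1$, so $k\geq n-1$. But
\[
k\le\deg(T^*\Gamma\otimes\nu^*)=-2-D\cdot D\le n-2 ,
\]
a contradiction.
\end{proof}

We also need two elementary facts about circles.

\begin{Lemma}\label{circle}
Let a circle act smoothly and non-trivially on $M$.
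\begin{enumerate}[\upshape (i)]
\item An invariant closed connected oriented surface is fixed pointwise if it is a sphere with three fixed points, or if it has positive genus and a fixed point.
\item An invariant embedded sphere that meets two disjoint pointwise fixed surfaces transversally has self-intersection $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By the Poincar\'e--Hopf theorem, the number of fixed points of a non-trivial circle action on such a surface is its Euler characteristic.

(ii) Let $p$ and $q$ be intersection points with the two surfaces. The circle acts trivially on the normal planes of the sphere at $p$ and $q$. It acts non-trivially on $T_pM$, so it rotates the sphere with poles $p$ and $q$. A subgroup that fixes the sphere pointwise acts trivially on its normal bundle, since it does so at $p$. Therefore a nowhere vanishing normal field along a meridian extends, by the action, to a continuous nowhere vanishing normal field on the whole sphere.
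\end{proof}

\section{Blowups of $\Sigma\times S^2$}\label{blowups}

A ball of \emph{size} $\delta$ is a symplectic embedding of $\{\pi|z_1|^2+\pi|z_2|^2\le\delta\}\subset\C^2$. Blowing it up creates an exceptional sphere of area $\delta$. If a compact group acts on the ball through $U(2)$, then its action passes to the blowup, and a Hamiltonian action stays Hamiltonian; see \cite[Section 7.1]{MS1} and \cite{K}. Toric moment maps are normalized so that the lattice length of an edge is the area of its sphere.

\subsection*{A toric blowup}
Fix positive integers $\ell_0,\dots,\ell_n$ with $\ell_n\le 7$, and put
\[
c=\ell_0+\sum_{k=1}^n(k-1)\ell_k,\qquad h=\ell_0+\sum_{k=1}^nk\ell_k .
\]
Give $\Sigma$ area $c+8$ and $S^2$ area $h$. Choose an open disc $\Delta\subset\Sigma$ of area $c+7.5$ (a round cap if $g=0$). Then $\Delta\times S^2$ is toric, with moment map $(x,y)$ onto $[0,c+7.5)\times[0,h]$. The function $y$ generates the rotation of $S^2$ on all of $\Sigma\times S^2$.

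Cut off the corner at the origin, creating an edge of direction $(1,-1)$. Then cut off the upper endpoint of this edge $n-1$ times in succession. Choose the sizes so that the left boundary becomes the path from $(0,h)$ to $(c,0)$ with consecutive edges
\[
\ell_1(0,-1),\quad \ell_2(1,-2),\quad\dots,\quad \ell_n(n-1,-n),\quad \ell_0(1,-1).
\]
The result $N$ is an $n$-fold symplectic blowup of $\Sigma\times S^2$, with integer sizes. The function $y$ generates a Hamiltonian circle action on $N$. Let $G=\Z_n$ be the subgroup of order $n$ of this circle.

Let $Y$, $C$, $X$ be the spheres over the last three edges, in this order, and let $B=\{y=0\}$ and $B'=\{y=h\}$; see Figure~\ref{fig}. The circle fixes $B$ and $B'$, which have genus $g$, and rotates $C$ with speed $n$. So $B$, $B'$ and $C$ are disjoint $G$-fixed surfaces. If $u',u,u''$ are consecutive primitive edge vectors and $D$ is the sphere of $u$, then $u'+u''=-(D\cdot D)u$. This gives
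\[
X\cdot X=-n,\qquad Y\cdot Y=-2 .
\]

\begin{figure}[h]
\begin{tikzpicture}[scale=0.5]
\fill[gray!20] (4,0)--(3,1)--(0,7)--(7,0)--cycle;
\draw[thick] (11.5,8)--(0,8)--(0,7)--(3,1)--(4,0)--(11.5,0);
\draw[dashed] (11.5,0)--(11.5,8);
\draw (5,0)--(3,2)--(9,2)--(11,0) (7,0)--(5,2) (9,0)--(7,2);
\foreach \p in {(0,8),(0,7),(3,1),(4,0)} \fill \p circle (3pt);
\node[left] at (0,7.5) {$Y$};
\node[left] at (1.4,3.8) {$C$};
\node[left] at (3.5,0.2) {$X$};
\node[below] at (8,0) {$B$};
\node[above] at (6,8) {$B'$};
\node at (5,1) {\small $Q_0$};
\node at (7,1) {\small $Q_1$};
\node at (9,1) {\small $Q_2$};
\node at (2.8,3.2) {\small $U$};
\end{tikzpicture}
\caption{The polygon for $n=2$ and $(\ell_0,\ell_1,\ell_2)=(1,1,3)$. The image of $U$ is shaded.}\label{fig}
\end{figure}

\subsection*{Balls centred on $B$}
Put $\rho=x+y-c$. Consider a parallelogram
\begin{equation}\label{par}
\{r<\rho<r',\ 0\le y<s\}
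\end{equation}
that lies in the polygon and meets no edge but the bottom one. Its preimage is the product of an annulus of area $r'-r$ and a disc of area $s$, and the circle rotates the disc. If $\delta<\min(r'-r,s)$, then a closed disc of area $\delta$ embeds in the annulus. So the preimage contains a ball of size $\delta$ on which the circle acts by $(z_1,z_2)\mapsto(z_1,\lambda z_2)$, and which meets $B$ in $\{z_2=0\}$. We call it a \emph{standard ball}.

\subsection*{Moving a ball from $B$ to $C$}
Let $U\subset N$ be the preimage of the part of the polygon where $0<\rho<\ell_n$. This part is the trapezoid
\[
0<\rho<\ell_n,\qquad 0\le y\le n\rho+\ell_0 ,
\]
so $U$ is disjoint from $X$ and $Y$.

\begin{Lemma}\label{move}
Let $\beta$ be a standard ball in $U$. There is a symplectomorphism $\psi$ of $N$, equal to the identity outside $U$, such that $G$ acts on the ball $\psi\circ\beta$ by $(z_1,z_2)\mapsto(z_1,\lambda^{-1}z_2)$. This ball meets $C$ in $\{z_2=0\}$ and misses $B$.
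\end{Lemma}

\begin{proof}
A connected symplectic toric manifold whose moment map is proper as a map to a convex open set is determined by its moment image \cite{KL}. Hence
\[
U\cong\{v\in\C^2\mid \ell_0<\pi|v|^2<\ell_0+n\ell_n\}/\Z_n,\qquad y=\pi|v_2|^2,\quad n\rho+\ell_0=\pi|v|^2,
\]
where $\Z_n$ acts by scalars. In this model $B=\{v_2=0\}$, $C=\{v_1=0\}$, and $\lambda\in G$ acts by $[v_1,v_2]\mapsto[v_1,\lambda v_2]$.

The swap $w[v_1,v_2]=[v_2,v_1]$ exchanges $B\cap U$ and $C\cap U$. It conjugates $\lambda\in G$ to $\lambda^{-1}$, because $[\lambda v_1,v_2]=[v_1,\lambda^{-1}v_2]$. So $w\circ\beta$ has the stated properties.

Since $U(2)$ is connected, $w$ is the time-one map of a unitary flow, whose Hamiltonian $H$ Poisson commutes with $\rho$. Take a function $\chi$ with compact support in $(0,\ell_n)$ that equals $1$ near the values of $\rho$ on the ball. The time-one map $\psi$ of $\chi(\rho)H$ agrees with $w$ near the ball.
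\end{proof}

\section{The example}\label{example}

\begin{noTitle}\label{construct}
\textbf{The manifold and the cyclic action.}
Take $\ell_n=3$ and all other $\ell_k=1$. For $i=0,1,2$, choose a standard ball $\beta_i$ of size $1$ over
\[
Q_i=\{2i+1<\rho<2i+3,\ 0\le y<2\}.
\]
The first ball lies in $U$, and the other two lie outside it. Apply Lemma~\ref{move} to $\beta_0$. Let $M$ be the blowup of $N$ along $\psi\circ\beta_0$ and, \emph{only if $g=0$}, also along $\beta_1$ and $\beta_2$. Call the exceptional spheres $E_0,E_1,E_2$, and keep the names $B$ and $C$ for the proper transforms.

The $G$-action passes to $M$. It is homologically trivial, because it is so on $N$ and it preserves each oriented sphere $E_i$. The class $[\omega]$ is integral. The spheres $X$, $Y$ and $E_i$ are symplectic, $G$-invariant, pairwise disjoint, and of area $1$. Each of $X,Y,E_0$ meets $C$ once transversally, and each of $X,E_1,E_2$ meets $B$ once transversally.

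If $g>0$ we have made $n+1$ blowups. If $g=0$ we have made $n+3$ blowups of $S^2\times S^2$. A rectangle with one corner cut off is a triangle with two corners cut off, so in this case $M$ is an $(n+4)$-fold symplectic blowup of $\CP^2$.
\end{noTitle}

\begin{noTitle}\label{exists}
\textbf{The manifold admits a Hamiltonian circle action.}
The map $\psi$ is the identity near $\beta_1$ and $\beta_2$. So $M$ is symplectomorphic to the blowup of $N$ in which $\beta_0$ is used instead of $\psi\circ\beta_0$. That blowup is equivariant for the circle generated by $y$. This proves (i).
\end{noTitle}

\begin{noTitle}\label{none}
\textbf{No circle commutes with the cyclic action.}
Suppose that a non-trivial symplectic circle action commutes with $G$. Choose a compatible $J$ that is invariant under $S^1\times G$. Lemma~\ref{persist} applies to $X$, $Y$ and the $E_i$, and we replace these spheres by the $J$-spheres in their classes. By positivity, they are still pairwise disjoint and still meet $B$ and $C$ as in \ref{construct}.

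The circle preserves each of these spheres, by uniqueness. It preserves $B$ and $C$, which are components of the fixed point set of $G$. So it fixes all the intersection points.

The sphere $C$ contains three of these points, on $X$, $Y$ and $E_0$. The surface $B$ contains one on $X$ and, if $g=0$, two more on $E_1$ and $E_2$. By Lemma~\ref{circle}(i), the circle fixes $B$ and $C$ pointwise. Now Lemma~\ref{circle}(ii) gives $X\cdot X=0$, whereas $X\cdot X=-n$. This proves (ii) and completes the proof of Theorem~\ref{main}. \qed
\end{noTitle}

\section{Further remarks}\label{remarks}

\begin{Remark}
When $g=0$, one manifold $\CP^2\#5\overline{\CP^2}$ serves for all $n$, with a form that depends on $n$. Replace $N$ by the Hirzebruch surface of the trapezoid $0\le\rho\le9$, $0\le y\le n\rho+1$. Take standard balls of size $1$ over $Q_0,\dots,Q_3$, defined as above. Move the first two to $C$ as in Lemma~\ref{move}, with $\chi$ supported in $(0,5)$, and blow up all four. Each of the spheres $B$ and $C$ then meets $X$ and two exceptional spheres, so \ref{exists} and \ref{none} apply.
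\end{Remark}

\begin{noTitle}
\textbf{The blowup sizes of Chiang and Kessler.}
We chose our sizes to make indecomposability automatic. Those of \cite{CK} need a short check.

Let $n=2$ and $(\ell_0,\ell_1,\ell_2)=(\ell-2,1,\ell)$, where $\ell=3$ if $g=0$ and $\ell=7$ if $g>0$. Take $\beta_0$ of size $\ell-1$ over $\{0.6<\rho<\ell,\ 0\le y<\ell-0.9\}$. If $g=0$, take $\beta_1,\beta_2$ of size $4$ centred on $B'$, over the rectangles
\[
(3.3,\,7.4)\times(3.9,\,8]\qquad\text{and}\qquad(7.4,\,11.5)\times(3.9,\,8].
\]
The preimages of these rectangles are again products of an annulus and a disc, and they miss $U$. Define $M$ as in \ref{construct}; then \ref{exists} is unchanged.

For $g>0$, both factors of $\Sigma\times S^2$ have area $20$, and the blowups have sizes $12,7,6$. For $g=0$, the factors have areas $12$ and $8$, and the sizes are $4,3,2,4,4$. Equivalently, we blow up $\CP^2$, with lines of area $16$, by the sizes $8,4,4,4,3,2$. After scaling, these are the vectors
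\[
(1,1;\tfrac35,\tfrac7{20},\tfrac3{10})\qquad\text{and}\qquad(1;\tfrac12,\tfrac14,\tfrac14,\tfrac14,\tfrac3{16},\tfrac18)
\]
of \cite{CK}.

Since $n=2$, the sphere $Y$ joins $C$ to $B'$. The argument of \ref{none} therefore applies, with $Y$ and $B'$ in the roles of $X$ and $B$, once we know that $X$, $Y$ and the $E_i$ are indecomposable. The areas of $X,Y,C,E_0$ are $\ell-2,1,1,\ell-1$, and the fibre class is $F=X+Y+2C+2E_0$. In a decomposition we may take all the summands to be simple. As soon as a class is known to be indecomposable, Lemma~\ref{persist} lets us treat it as a $J$-sphere. This holds for $Y$ from the start.

\emph{The case $g>0$.} A $J$-sphere $D$ has degree $0$ over $\Sigma$, so its class is $pX+qY+rC+sE_0$. Here $p=D\cdot B$ and $q=D\cdot B'$ are non-negative. Suppose that $D$ is simple, $D\ne C$, and $p=q=0$. Then $r=D\cdot Y\ge0$ and $s-2r=D\cdot C\ge0$, so the area $r+6s$ is at least $6$.

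In a decomposition of $E_0$ or $X$, every summand has $q=0$ and area less than $6$. Hence every summand with $p=0$ is $C$. For $E_0$ this is impossible. For $X$ it leaves one summand $X-jC$ with $j\ge1$, which meets $Y$ negatively.

\emph{The case $g=0$.} Now $X$ also has area $1$. If $E_0$ decomposes, then it has two summands of area $1$. One of them, $D$, has $c_1(D)\ge1$, so $D\cdot D\ge-1$ by adjunction. Write $D=p[\Sigma]+qF+\sum b_je_j$, where the $e_j$ are the five blowup classes, whose squared areas add up to $61$. Then $\sum b_j^2\le2pq+1$, so $pq\geq0$. If $pq\ge1$, the Cauchy--Schwarz inequality gives
\[
|\omega(D)|\ge|12p+8q|-\sqrt{61(2pq+1)}\ge(\sqrt{384}-\sqrt{183})\sqrt{pq}>1 .
\]
If $pq=0$, then $\omega(D)$ is a multiple of $8$ or $12$ plus one of $0,\pm2,\pm3,\pm4$, so it is not $1$. Thus $E_0$ is indecomposable.

Finally, $F$ has zero intersection with each of $X,Y,C,E_0$. So $F\cdot D\ge0$ for every simple $J$-sphere $D$, with equality only if $D$ is one of these four spheres or is disjoint from all of them. Let $i=1$ or $2$. Since $F\cdot E_i=0$, equality holds for every summand in a decomposition of $E_i$. A class orthogonal to the four spheres is a combination of $F,E_1,E_2$. Its area is divisible by $4$, so it cannot be a summand. Hence $E_i$ would be a combination of $X,Y,C,E_0$, which it is not.
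\end{noTitle}

\end{document}
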